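# WARPED WAVELET REGRESSION WITH HETEROSCEDASTIC LONG MEMORY ERRORS: A SHORT PROOF BY CONDITIONING

Claude

*Autonomous unpublished manuscript*

Kulik and Raimondo (2009) identified three phases (dense, sparse and long range dependent) for the $L^p$ risk of warped wavelet thresholding under heteroscedastic long memory noise. We give a short proof of these rates. Given the errors, the empirical coefficients are averages of independent variables, centered at the coefficients of $f+\bar\varepsilon\sigma$. The rest follows from Bernstein's inequality, an inequality for real numbers and the unconditionality of the basis. We keep the original hypotheses, use a threshold that does not involve the memory parameter, and lose no logarithm inside the long range dependent phase. The same argument handles every larger threshold, including the original one. It shows that the original statement needs corrections, and it recovers that statement whenever it is true over a Besov ball.

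*Key words and phrases.* Nonparametric regression, random design, long range dependence, warped wavelets, thresholding, unconditional basis.

## 1. Introduction.

**1.1. *The model.*** We observe $(X_i,Y_i)$, where

$$Y_i=f(X_i)+\sigma(X_i)\varepsilon_i,\qquad i=1,\dots,n. \tag{1.1}$$

The $X_i$ are i.i.d. with density $g$ and known distribution function $G$, and the function $\sigma$ is bounded. The errors are centered, stationary, Gaussian and independent of the design. Their long range dependence (LRD) enters only through the assumption

$$\operatorname{Var}(\bar\varepsilon)\le c_\alpha n^{-\alpha},\qquad \bar\varepsilon:=\frac1n\sum_{i=1}^n\varepsilon_i,\qquad 0<\alpha\le1. \tag{1.2}$$

The linear processes of Kulik and Raimondo [12] satisfy (1.2). The loss is $\|h\|_{L^p(g)}^p=\int|h|^pg$, with $2\le p<\infty$.

**1.2. *Prologue: one linear statistic.*** Take a bounded function $h$ and hold the errors fixed. The variables $h(X_i)Y_i$ are then independent, and

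$$\mathrm E\Big[\frac1n\sum_{i=1}^nh(X_i)Y_i\,\Big|\,\varepsilon_1,\dots,\varepsilon_n\Big]=\int h\,(f+\bar\varepsilon\sigma)\,g. \tag{1.3}$$

Thus the target is shifted by one random function $\bar\varepsilon\sigma$, the same for all $h$, whose norm is $O_P(n^{-\alpha/2})$. An error of this size is allowed in all three phases. The threshold therefore does not have to remove the shift. It only has to dominate the fluctuations around (1.3), and these are sums of independent variables.

**1.3. *Background.*** For kernel estimators in random design, the degenerate form of the long memory term is known from Csörgő and Mielniczuk [7]; see also [14]. For constant $\sigma$ and $p=2$, Efromovich [10] and Yang [15] showed that the rate is the worse of the i.i.d. rate and $n^{-\alpha}$. Warped wavelet regression is due to Kerkyacharian and Picard [11].

The closest work is [12]. There, each empirical coefficient is split into an i.i.d. part, a martingale part and an LRD part. The last already has the product form seen in (1.3), but it is bounded one coefficient at a time. The proof uses two Rosenthal inequalities, an exponential inequality for martingales with unbounded increments, a split of the levels at $2^j=n^{1-\alpha}$, the Temlyakov property and embeddings into weak $\ell_q$ spaces.

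The later $L^2$ results for additive models [2] and deconvolution [1] also use thresholds that depend on $\alpha$ for general $\sigma$. Penalized least squares is studied in [4], conditionally on the design rather than on the errors.

Our tools are classical. Treating thresholding as a deterministic problem on an event of small noise comes from Donoho, Johnstone, Kerkyacharian and Picard [9] and Delyon and Juditsky [8]. Lemma 4.2 is a variant of their inequalities, and Lemma 4.3 is the usual Besov calculation. The converse in Theorem 3.3 follows the maxiset idea of [6]. What we add is to carry the shift through the thresholding inequality with no restriction on its size, and then to sum its coefficients back into the function $\bar\varepsilon\sigma$. Together with conditioning, this replaces all the steps of [12] listed above.

**1.4. *Rates of convergence.*** Let $(\psi_{j,k})$ be the basis of Section 2.1. Let $\Lambda_1$ be the set of indices with $-1\le j\le j_1$, where $2^{j_1}\asymp n/\log n$. Put

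$$\hat\beta_{j,k}=\frac1n\sum_{i=1}^n\psi_{j,k}(G(X_i))Y_i,\qquad \sigma_{j,k}=\mathrm E[\psi_{j,k}(G(X_1))\sigma(X_1)].$$

For deterministic numbers $\mu_{j,k}\ge0$, which may depend on $n$, define

$$\hat f_n=\sum_{(j,k)\in\Lambda_1}\hat\beta_{j,k}\,\mathbb I\{|\hat\beta_{j,k}|\ge\lambda\vee\mu_{j,k}\}\,\psi_{j,k}\circ G,\qquad \lambda=\tau_0\frac{\log n}{\sqrt n}. \tag{1.4}$$

The threshold (4.4) of [12] corresponds to

$$\mu^*_{j,k}=\tau_0\,n^{-\alpha/2}(\log n)^{1/2}\,\mathbb I\{\sigma_{j,k}\ne0\}. \tag{1.5}$$

The rate exponents are

$$\alpha_D=\frac{2s}{2s+1},\qquad \alpha_S=\frac{s-1/\pi+1/p}{s+1/2-1/\pi},\qquad \gamma_0=\alpha_D\wedge\alpha_S,\qquad\gamma=\alpha\wedge\gamma_0.$$

By cross-multiplication, $\alpha_S-\alpha_D$ has the sign of $s-(p-\pi)/(2\pi)$.

The main theorem of [12], Theorem 4.1, takes $\mu=\mu^*$ and $f\circ G^{-1}\in\mathcal B^s_{\pi,r}$, with $\pi\ge1$ and $s>\max\{1/\pi,1/2\}$. It asserts that

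$$\mathrm E\|\hat f_n-f\|^p_{L^p(g)}\le C\begin{cases}n^{-p\alpha_D/2}(\log n)^{p\alpha_D},&\alpha>\alpha_D,\ s>\frac{p-\pi}{2\pi}\quad\text{(dense)},\\[2pt] n^{-p\alpha_S/2}(\log n)^{p\alpha_S},&\alpha>\alpha_S,\ s<\frac{p-\pi}{2\pi}\quad\text{(sparse)},\\[2pt] n^{-p\alpha/2}\log n,&\alpha\le\gamma_0\quad\text{(LRD)}.\end{cases} \tag{1.6}$$

As printed, this is not always true. For some bounded $\sigma$, the threshold (1.5) loses a power of $n$. On the boundary $\alpha=\gamma_0$, a single logarithm is too small for every choice of $\mu$. Both facts are proved in Proposition 3.5.

Theorem 3.1 proves (1.6), under the same hypotheses, with two corresponding corrections: we take $\mu=0$, and we adjust the logarithm at $\alpha=\gamma_0$. Theorem 3.3 treats arbitrary $\mu$, including $\mu^*$, by the same proof. The separate results of [12] on minimax lower bounds, unknown $G$ and shape estimation are not considered here.

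## 2. Preliminaries.

**2.1. *Warped wavelets.*** As in [12], $(\psi_{j,k})$ is a regular, compactly supported orthonormal wavelet basis of $L^2[0,1]$, with boundary corrections. Level $j\ge0$ has $2^j$ elements and level $-1$ has one. The coarsest levels hold the scaling functions. We use two textbook properties, both also used in [12]; see [13], Chapters 2 and 6, and [5] for the construction on the interval.

First, on a single level and for $1\le q\le\infty$,

$$\Big\|\sum_kc_k\psi_{j,k}\Big\|_q\asymp2^{j(1/2-1/q)}\|c\|_{\ell^q}. \tag{2.1}$$

Second, the basis is unconditional in $L^p$. That is, for $h_1,\dots,h_m\in L^p[0,1]$,

$$|c_{j,k}|\le\sum_{l=1}^m|\langle h_l,\psi_{j,k}\rangle|\ \text{ for all }j,k\quad\Longrightarrow\quad\Big\|\sum_{j,k}c_{j,k}\psi_{j,k}\Big\|_p\le K_p\sum_{l=1}^m\|h_l\|_p. \tag{2.2}$$

The usual statement is the case $m=1$. The general case follows by splitting each $c_{j,k}$ in proportion to the $m$ summands.

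Write $U_i=G(X_i)$, $F=f\circ G^{-1}$ and $S=\sigma\circ G^{-1}$. The $U_i$ are uniform on $[0,1]$, and $Y_i=F(U_i)+S(U_i)\varepsilon_i$ almost surely. The wavelet coefficients of $S$ are the $\sigma_{j,k}$, and those of $F$ are denoted by $\beta_{j,k}$. If $\hat F_n$ is the sum (1.4) without the composition with $G$, then

$$\|\hat f_n-f\|_{L^p(g)}=\|\hat F_n-F\|_p.$$

**2.2. *Besov scales.*** Throughout, $1\le\pi\le\infty$, $0<r\le\infty$ and $s>\max\{1/\pi,1/2\}$. Put $s'=s+1/2-1/\pi$, so that $s'>1/2$. Let $\mathcal B$ be the set of all $f$ for which $(2^{js'}\|\beta_{j,\cdot}\|_{\ell^\pi})_{j\ge-1}$ has $\ell^r$ norm at most $L$. Thus $F$ ranges over a ball of $\mathcal B^s_{\pi,r}$. The upper bounds use only

$$\|\beta_{j,\cdot}\|_{\ell^\pi}\le L2^{-js'}. \tag{2.3}$$

By (2.1), $\|F\|_\infty\le CL\sum_j2^{-j(s-1/\pi)}$, so these functions are uniformly bounded.

Unless stated otherwise, the positive constants $c,C$ do not depend on $n$, on $f\in\mathcal B$ or on $\mu$. All bounds are for $n\ge n_0$, with $n_0$ uniform in the same sense.

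## 3. Risk bounds for wavelet estimators.

**3.1. *A threshold free of the memory parameter.***

**Theorem 3.1.** *Assume (1.1) and (1.2), and let $\hat f_n$ be given by (1.4) with $\mu=0$. Let $\tau_0$ be large enough, in terms of $p$, the basis and an upper bound for $\|\sigma\|_\infty^2\operatorname{Var}\varepsilon_1$. Then*

$$\sup_{f\in\mathcal B}\mathrm E\|\hat f_n-f\|^p_{L^p(g)}\le Cv_n,\qquad v_n:=n^{-p\gamma/2}(\log n)^\kappa,$$

*where*

$$(\gamma,\kappa)=\begin{cases}(\alpha_D,\ p\alpha_D),&\alpha\ge\alpha_D,\ s>\frac{p-\pi}{2\pi},\\[2pt](\alpha_S,\ p\alpha_S),&\alpha\ge\alpha_S,\ s<\frac{p-\pi}{2\pi},\\[2pt](\alpha,\ 0),&\alpha<\gamma_0.\end{cases}$$

*In the remaining case, where $s=\frac{p-\pi}{2\pi}$ and $\alpha\ge\gamma_0$, the bound holds with $(\gamma,\kappa)=(\gamma_0,\,p\gamma_0+p)$.*

**Remark 3.2.** Neither $s$, nor $\alpha$, nor the shape of $\sigma$ is needed to compute this estimator. In [12], the threshold for the wavelet coefficients is free of $\alpha$ under their condition (1.10), namely $\sigma_{j,k}=0$ for all $j\ge0$.

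**3.2. *Larger thresholds.*** The part of the signal that lies below $\mu$ has norm

$$H(f,\mu)=\Big\|\sum_{(j,k)\in\Lambda_1}\beta_{j,k}\,\mathbb I\{|\beta_{j,k}|\le\mu_{j,k}\}\,\psi_{j,k}\Big\|_p.$$

This deterministic quantity is the cost of raising the threshold.

**Theorem 3.3.** *Keep the assumptions of Theorem 3.1, but let $\mu$ be arbitrary. For all $f\in\mathcal B$,*

$$\mathrm E\|\hat f_n-f\|^p_{L^p(g)}\le C\{v_n+H(f,2\mu)^p\}, \tag{3.1}$$

$$\mathrm E\|\hat f_n-f\|^p_{L^p(g)}\ge cH(f,\mu/2)^p-Cn^{-p\alpha/2}. \tag{3.2}$$

Let $R_n(\mu)$ be the maximal risk over $\mathcal B$. Since $H(f,2\mu)=2H(f/2,\mu)$ and $f/2\in\mathcal B$, the theorem gives

$$R_n(\mu)+v_n\asymp\sup_{f\in\mathcal B}H(f,\mu)^p+v_n.$$

For $\alpha\ne\gamma_0$, the rate $v_n$ is at most the rate in (1.6). Hence (3.1) yields (1.6) for every $\mu$ for which (1.6) holds uniformly over $\mathcal B$.

Here are two explicit cases. The second is motivated by Section 7.6 of [12], where the threshold is taken to equal $\lambda$ for $2^j>n^{1-\alpha}$. That step does not follow from (1.5), but it becomes valid if (1.5) is multiplied by $2^{-j/2}$.

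**Corollary 3.4.** *Let $\alpha\ne\gamma_0$.*

(a) *Suppose that $\mu=\mu^*$ and that only finitely many $\sigma_{j,k}$ are nonzero, as under condition (1.10) of [12]. Then (1.6) holds for each $f\in\mathcal B$, with a constant that may depend on $f$. It holds uniformly in the dense and sparse phases, and also in the LRD phase if $p=2$.*

(b) *Suppose that $\mu_{j,k}=2^{-j/2}\mu^*_{j,k}$, with any bounded $\sigma$. Then (1.6) holds uniformly in the dense and sparse phases. In the LRD phase, it holds uniformly with $(\log n)^{3p/2}$ in place of $\log n$.*

**3.3. *Lower bounds for the estimator.*** The next result shows why (1.6) has to be corrected. It is not used in the upper bounds.

**Proposition 3.5.** *Under the assumptions of Theorem 3.3, the following hold.*

(a) *If $\alpha<1$ and all $\sigma_{j,k}$ are nonzero, then $R_n(\mu^*)\ge cn^{-p\alpha\gamma_0/2}$, and $\alpha\gamma_0<\gamma$. Such a $\sigma$ can be chosen bounded and bounded away from zero.*

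(b) *If $\alpha\ge\gamma_0$, then $R_n(\mu)\ge cn^{-p\gamma_0/2}(\log n)^{p\gamma_0}$ for every $\mu$, and $p\gamma_0>1$.*

(c) *If some $\sigma_{j,k}$ is nonzero, then $R_n(\mu)\ge cn^{-p\alpha/2}(\log n)^{p/2}$ for both choices of $\mu$ in Corollary 3.4.*

For example, take $p=\pi=2$, $s=1$ and $\alpha=1/2$. Then (1.6) asserts the rate $n^{-1/2}\log n$. In case (a), the maximal risk with $\mu^*$ is at least $cn^{-1/3}$, whereas with $\mu=0$ it is $O(n^{-1/2})$.

## 4. Proofs: upper bounds.

**4.1. *Conditioning on the errors.*** Define $\xi_{j,k}$ by

$$\hat\beta_{j,k}=\beta_{j,k}+\bar\varepsilon\sigma_{j,k}+\xi_{j,k}, \tag{4.1}$$

and let $\Omega_n=\{\max_{\Lambda_1}|\xi_{j,k}|\le\lambda/4\}$.

We use Bernstein's inequality ([3], Section 2.8). If the $W_i$ are independent and centered, with $|W_i|\le M$ and $\sum_i\mathrm EW_i^2\le V$, then

$$P\Big(\Big|\sum_iW_i\Big|>x\Big)\le2\exp\Big(-\frac{x^2}{2V+2Mx/3}\Big).$$

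**Lemma 4.1.** *If $\tau_0$ is large enough, then $P(\Omega_n^c)\le Cn^{-5p-1}$.*

*Proof.* Let $A=5p+2$. By the Gaussian tail bound, $\max_i\varepsilon_i^2\le2A\operatorname{Var}(\varepsilon_1)\log n$ with probability at least $1-2n^{1-A}$. Condition on an error vector with this property, and write $P_\varepsilon$, $\mathrm E_\varepsilon$ for the conditional probability and expectation. As $\|F\|_\infty\le\sqrt{\log n}$ for large $n$,

$$|Y_i|\le b\sqrt{\log n},\qquad b:=1+\|\sigma\|_\infty(2A\operatorname{Var}\varepsilon_1)^{1/2}.$$

Under $P_\varepsilon$, the $U_i$ are still i.i.d. uniform. For $(j,k)\in\Lambda_1$, the variables $Z_i=\psi_{j,k}(U_i)Y_i$ are therefore independent, with means $\beta_{j,k}+\varepsilon_i\sigma_{j,k}$. Hence $n\xi_{j,k}=\sum_i(Z_i-\mathrm E_\varepsilon Z_i)$. Since $\|\psi_{j,k}\|_2=1$ and $\|\psi_{j,k}\|_\infty\le C\sqrt{n/\log n}$,

$$\sum_i\mathrm E_\varepsilon Z_i^2\le b^2n\log n,\qquad|Z_i-\mathrm E_\varepsilon Z_i|\le c_0b\sqrt n,$$

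where $c_0$ does not depend on $\tau_0$. Bernstein's inequality with $x=n\lambda/4$ gives

$$P_\varepsilon(|\xi_{j,k}|>\lambda/4)\le2\exp\Big(-\frac{\tau_0^2\log n}{32b^2+3c_0b\tau_0}\Big)\le2n^{-A}$$

for large $\tau_0$. Sum over the at most $Cn$ indices in $\Lambda_1$ and integrate over the errors. $\square$

**4.2. *Thresholding a shifted coefficient.*** In the next lemma, the shift $z$ may have any size.

**Lemma 4.2.** *Let $\mu\ge0$ and $y=\beta+z+\xi$, with $|\xi|\le\lambda/4$. Then $e=y\,\mathbb I\{|y|\ge\lambda\vee\mu\}-\beta$ satisfies*

$$|e|\le2(|\beta|\wedge\lambda)+3|z|+|\beta|\,\mathbb I\{|\beta|\le2\mu\}.$$

*Proof.* Suppose that $|y|\ge\lambda\vee\mu$. Then $|\beta|+|z|\ge3\lambda/4\ge|\xi|$. As also $|\xi|\le\lambda$, we have $|\xi|\le(|\beta|\wedge\lambda)+|z|$. The claim follows from $e=z+\xi$.

Otherwise $|e|=|\beta|$, and the claim is immediate if $|\beta|\le2(\lambda\vee\mu)$. If $|\beta|>2(\lambda\vee\mu)$, then $|z|\ge|\beta|-\frac54(\lambda\vee\mu)\ge\frac38|\beta|$. $\square$

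**4.3. *The deterministic term.*** Put

$$\Delta_n=\Big\|\sum_{(j,k)\in\Lambda_1}(|\beta_{j,k}|\wedge\lambda)\psi_{j,k}\Big\|_p+\Big\|\sum_{j>j_1}\sum_k\beta_{j,k}\psi_{j,k}\Big\|_p.$$

**Lemma 4.3.** *Under (2.3), $\Delta_n\le C\lambda^{\gamma_0}$ if $s\ne\frac{p-\pi}{2\pi}$, and $\Delta_n\le C\lambda^{\gamma_0}\log n$ otherwise.*

*Proof.* We may assume that $\pi\le p$. Indeed, if $\pi>p$, Hölder's inequality gives (2.3) with $p$ in place of $\pi$, up to a constant. This replacement preserves $\gamma_0=\alpha_D$ and the hypotheses on $s$.

Set $\delta=s-1/\pi+1/p$ and $\omega=\pi s-(p-\pi)/2$. Let $d_j$ be the $L^p$ norm of level $j$ in the first sum. The quantity $\sum_k(|\beta_{j,k}|\wedge\lambda)^p$ is bounded by each of

$$C2^j\lambda^p,\qquad\lambda^{p-\pi}\|\beta_{j,\cdot}\|_{\ell^\pi}^\pi,\qquad\|\beta_{j,\cdot}\|_{\ell^\pi}^p.$$

So (2.1) and (2.3) give

$$d_j\le C\min\{\lambda2^{j/2},\ \ \lambda^{1-\pi/p}2^{-j\omega/p},\ \ 2^{-j\delta}\}.$$

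The minimum of an increasing and a decreasing geometric sequence sums to at most a constant times the value at which they cross.

- If $\omega>0$, use the first two terms. They cross at $2^j=\lambda^{-2/(2s+1)}$, with value $\lambda^{\alpha_D}$.
- If $\omega<0$, use the last two terms. As $p\delta-\omega=(p-\pi)s'$, they cross at $2^j=\lambda^{-1/s'}$, with value $\lambda^{\delta/s'}=\lambda^{\alpha_S}$.
- If $\omega=0$, the middle term equals $\lambda^{\gamma_0}$ on each of the $O(\log n)$ levels.

This bounds $\sum_{j\le j_1}d_j$ as required. By (2.1) and (2.3) again, the second norm in $\Delta_n$ is at most

$$C\sum_{j>j_1}2^{-j\delta}\le C(\log n/n)^\delta\le C\lambda^{2\delta}\le C\lambda^{\gamma_0},$$

because $\gamma_0\le\delta/s'<2\delta$. $\square$

**4.4. *Proof of Theorem 3.1 and of (3.1).*** On $\Omega_n$, apply Lemma 4.2 to (4.1) with $z=\bar\varepsilon\sigma_{j,k}$. These shifts are the wavelet coefficients of $\bar\varepsilon S$, so (2.2) yields

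$$\|\hat F_n-F\|_p\le C\{\Delta_n+|\bar\varepsilon|\,\|S\|_p+H(f,2\mu)\}\qquad\text{on }\Omega_n.$$

Here $\|S\|_p\le\|\sigma\|_\infty$. Since $\bar\varepsilon$ is centered Gaussian, (1.2) gives $\mathrm E|\bar\varepsilon|^p\le Cn^{-p\alpha/2}$.

Off $\Omega_n$, a crude bound is enough. We always have

$$\|\hat F_n\|_\infty\le\sum_{\Lambda_1}\|\psi_{j,k}\|_\infty^2\max_i|Y_i|\le Cn^2\max_i|Y_i|,$$

and $\mathrm E\max_i|Y_i|^{2p}\le Cn$. By the Cauchy–Schwarz inequality and Lemma 4.1,

$$\mathrm E\big[\|\hat F_n-F\|_p^p\,\mathbb I_{\Omega_n^c}\big]\le C(n^{4p+1}n^{-5p-1})^{1/2}=Cn^{-p/2}.$$

Therefore,

$$\mathrm E\|\hat f_n-f\|^p_{L^p(g)}\le C\{\Delta_n^p+n^{-p\alpha/2}+H(f,2\mu)^p\}.$$

By Lemma 4.3, $\Delta_n^p\le Cn^{-p\gamma_0/2}(\log n)^{p\gamma_0}$, with an extra factor $(\log n)^p$ when $s=\frac{p-\pi}{2\pi}$. This bound dominates $n^{-p\alpha/2}$ if $\alpha\ge\gamma_0$, and it is $o(n^{-p\alpha/2})$ if $\alpha<\gamma_0$. This proves (3.1). Since $H(f,0)=0$, it also proves Theorem 3.1. $\square$

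**4.5. *Proof of Corollary 3.4.*** In case (a), $H(f,2\mu^*)$ involves a fixed finite set of indices, so it is at most $Cn^{-\alpha/2}(\log n)^{1/2}$. For fixed $f$ it vanishes for large $n$, because $\mu^*_{j,k}\to0$.

In case (b), (2.1) shows that each level contributes at most $Cn^{-\alpha/2}(\log n)^{1/2}$. Hence $H(f,2\mu)\le Cn^{-\alpha/2}(\log n)^{3/2}$.

Insert these bounds into (3.1). Their $p$th powers are $o(v_n)$ when $\alpha>\gamma_0$, and they give the stated logarithms when $\alpha<\gamma_0$. $\square$

## 5. Proofs: lower bounds.

**5.1. *Proof of (3.2).*** In the setting of Lemma 4.2, suppose that $|\beta|\le\mu/2$. If $|y|<\lambda\vee\mu$, then $|e|=|\beta|$. If not, then $|z|\ge(\lambda\vee\mu)/4\ge|\beta|/2$. Thus

$$|\beta|\,\mathbb I\{|\beta|\le\mu/2\}\le|e|+2|z|.$$

By (2.2), on $\Omega_n$ we have

$$H(f,\mu/2)\le C\{\|\hat F_n-F\|_p+|\bar\varepsilon|\,\|S\|_p\}.$$

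Raise this to the power $p$ and integrate over $\Omega_n$, which has probability at least $1/2$. $\square$

**5.2. *Proof of Proposition 3.5.*** Let $\theta=\theta_n\to0$ satisfy $\lambda\le\theta\le\lambda\vee\mu_{j,k}$ on $\Lambda_1$. We first show that

$$R_n(\mu)\ge c\theta^{p\gamma_0}-Cn^{-p\alpha/2}. \tag{5.1}$$

Replacing $\mu$ by $\lambda\vee\mu$ does not change the estimator, so we may assume that $\mu_{j,k}\ge\theta$. For a small constant $a\in(0,1/2]$, consider

$$F_1=a\theta\sum_k\psi_{j,k}\ \text{ with }2^j\asymp\theta^{-2/(2s+1)},\qquad F_2=a\theta\,\psi_{j',0}\ \text{ with }2^{j'}\asymp\theta^{-1/s'}.$$

Both have Besov norm $O(a)$, so $F_l\circ G\in\mathcal B$ for $l=1,2$. The exponents $2/(2s+1)$ and $1/s'$ are less than $2$, so $j,j'\le j_1$ for large $n$. Hence $H(F_l\circ G,\mu/2)=\|F_l\|_p$. By (2.1), $\|F_1\|_p\asymp\theta^{\alpha_D}$ and $\|F_2\|_p\asymp\theta^{\alpha_S}$. Now (3.2) gives (5.1).

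(a) Apply (5.1) with $\theta=\tau_0n^{-\alpha/2}(\log n)^{1/2}$. The first term dominates because $\gamma_0<1$. As also $\alpha<1$, we have $\alpha\gamma_0<\alpha\wedge\gamma_0$.

For an example, take $S=1+t\sum_{j,k}2^{-j}\psi_{j,k}$ and $\sigma=S\circ G$. The series converges uniformly by (2.1). For small $t$ outside a countable set, $1/2\le S\le2$ and no coefficient of $S$ vanishes.

(b) Apply (5.1) with $\theta=\lambda$. We have $p\alpha_D>1$ because $s>1/2$ and $p\ge2$. With $u=s-1/\pi>0$, we also have $p\alpha_S=2(pu+1)/(2u+1)\ge2$.

(c) Fix $(j,k)$ with $\sigma_{j,k}\ne0$ and take $F=\frac12\mu_{j,k}\psi_{j,k}$. For large $n$, $F\circ G\in\mathcal B$ and $H(F\circ G,\mu/2)\asymp n^{-\alpha/2}(\log n)^{1/2}$. The claim follows from (3.2). $\square$
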